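# Large annuli in escaping Fatou components: short proofs of two theorems of Zheng and Wu

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zheng and Wu proved that if a transcendental meromorphic function has large maximum modulus and the orbit of a Fatou component contains a large annulus, then $\log|f^n(z)|/\log|f^n(z_0)|$ converges on that component to a non-constant harmonic function. We give a short proof of their full theorem, starting from a thinner annulus. It uses Montel's theorem, Harnack's inequality and the convexity of the Nevanlinna characteristic. The key point is that a dense set of orbits follows the real map $t\mapsto T(e^t,f)$ with bounded error. We also replace their Runge construction, which shows that the growth condition cannot be dropped, by an explicit series.

## 1. Results and previous work

Throughout, $f$ is a transcendental meromorphic function with Fatou set $F$. For a component $U$ of $F$, let $U_n$ be the component containing $f^n(U)$. We call $U$ *wandering* if the $U_n$ are distinct, and *escaping* if $f^n\to\infty$ on $U$. We write $M(r,f)$ for the maximum modulus, $T(r,f)$ for the Nevanlinna characteristic, and $A(r,R)=\{z:r<|z|<R\}$.

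**Theorem A.** *Suppose that, for some $C\ge1$, $c\ge0$ and all large $r$,*
$$\log M(Cr,f)\ge\Big(1-\frac{c}{\log r}\Big)T(r,f).\tag{1}$$
*Let $\lambda>Ce^c$. There is $R_0>0$ with the following property. Let $U$ be a Fatou component such that $A(r,\lambda r)\subset f^m(U)$ for some $m\ge0$ and $r\ge R_0$. Let $z_0\in U$, and let $V\subset U$ be a neighbourhood of $z_0$. Then:*

*(i) $U$ is an escaping wandering domain.*

*(ii) The functions $\log|f^n(z)|/\log|f^n(z_0)|$ converge locally uniformly on $U$ to a non-constant positive harmonic function.*

*(iii) There is $\alpha\in(0,1)$ such that, for all large $n$,*
$$f^n(V)\supset A\big(|f^n(z_0)|^{1-\alpha},\,|f^n(z_0)|^{1+\alpha}\big).\tag{2}$$

*(iv) There are $a,b\in V$, $\tau>1$ and annuli $A_n=A(r_n,R_n)$ with $r_n\to\infty$ such that, for all large $n$,*
$$|f^n(a)|^\tau\le|f^n(b)|,\qquad R_n\ge r_n^\tau,\qquad A_n\subset f^n(V),\qquad A_{n+1}\subset f(A_n).$$

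**Theorem B.** *The transcendental meromorphic function*
$$f(z)=z\left(1+\sum_{k=1}^\infty\frac{z^k}{z^k-(k!)^k}\right)\tag{3}$$
*has an escaping wandering domain $U$ such that $f^n(U)\supset A(r_n,R_n)$, where $r_n\to\infty$ and $R_n/r_n\to\infty$. Nevertheless, for all $a,b\in U$, the sequence $|f^n(a)|/|f^n(b)|$ is bounded above and below by positive constants.*

These contain the two results announced in the abstract of Zheng and Wu [9]. Theorem B gives their Theorem 1. Theorem A gives their Theorem 2, which assumes $A(D^{-d}r,D^dr)\subset f^m(U)$ for suitable $D,d>1$. Their stated sufficient conditions require $D>2Ce^{c+1}$ and $d>6\pi$. By Theorem A, any $D,d>1$ with $D^{2d}>Ce^c$ will do. As in the proof in [9], $R_0$ depends on $f$. This is unavoidable (see the remark in Section 4).

### Previous proofs

For multiply connected Fatou components of entire functions, (ii) and (iii) are due to Bergweiler, Rippon and Stallard [2, Theorems 1.1 and 1.2]. They build on Zheng's theorem [7] that the orbit of such a component contains annuli of unbounded modulus. Their tools include a minimum modulus estimate on annuli and a convexity property of $\log M(r,f^n)$, uniform in $n$, which rests on Wiman–Valiron theory.

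Under hypothesis (1), the only proof I know is that of [9]. It imports three results from Zheng [8]: a hyperbolic covering lemma, a minimum modulus estimate, and an adaptation of a theorem producing annuli $A(r_n,r_n^\sigma)\subset f^n(U)$. It adds hyperbolic distance estimates in annuli and a Poisson–Jensen upper bound for $\log M$ in terms of $T$. It then runs an induction controlling a product of four sequences of factors.

More recently, Ferreira and Rempe [3] attached harmonic functions to essentially thin, non-contracting wandering domains of meromorphic functions, using limits of deck transformation groups. Their main theorems concern internal hyperbolic geometry, rather than escape rates under (1).

### What is new

The proof of Theorem A uses none of the estimates above and assumes no result on multiply connected Fatou components. Its only covering tool is a qualitative consequence of Montel's theorem, proved below.

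The new step is the convergence argument. Put $\varphi(t)=T(e^t,f)$. For a dense set of $z\in U$, the sequence $\log|f^n(z)|$ stays within bounded distance of an orbit of $\varphi$. Ratios of two such orbits are monotone, so the limit in (ii) exists on a dense set. Harnack's inequality then gives it everywhere. The thinner annulus in Theorem A and the explicit function (3) also appear to be new.

Several ingredients are known. Lemma 1 is a form of the theorems of Schottky and Bohr; compare the covering lemmas in [2, 5, 8]. Harnack's inequality is applied to $\log|f^n|$ as in [2, 9]. The nested compact set argument in Lemma 4 is standard [5, Lemma 1], and Zheng and Xuan [10] combine it with annulus coverings to construct fast escaping points of meromorphic functions. For entire functions, Sixsmith [6] compares orbits with iterates of the maximum modulus.

### Facts used

Besides classical complex analysis, we use only the following (see [1] and [4]).

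* The iterates are holomorphic on $F$, a point $z\in\mathbb C$ lies in $F$ if and only if $f(z)$ does, and $F\ne\mathbb C$.
* The function $\varphi(t)=T(e^t,f)$ is non-decreasing and convex, and $\varphi(t)/t\to\infty$ as $t\to\infty$.

We fix $p\in\mathbb C\setminus F$, so that every iterate omits $p$ on $F$. We put
$$u_n=\log|f^n|.$$

## 2. Two normal family lemmas

**Lemma 1.** *Let $E$ be a non-empty compact subset of a domain $\Omega$. There is $S=S(\Omega,E,p)>0$ such that every holomorphic $g:\Omega\to\mathbb C\setminus\{p\}$ takes every value $w$ satisfying*
$$\log|w|\ge S\qquad\text{and}\qquad\min_E\log|g|\le\log|w|\le\max_E\log|g|-S.$$

*Proof.* Otherwise, for each positive integer $j$, some $g_j$ omits a value $w_j$ satisfying these inequalities with $S=j$. For large $j$, the function $G_j=(g_j-p)/(w_j-p)$ omits $0$ and $1$. By Montel's theorem, a subsequence converges uniformly on $E$, either to a holomorphic function or to $\infty$. Both are impossible, since $\max_E|G_j|\to\infty$ while $\min_E|G_j|$ is bounded. ∎

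**Lemma 2.** *Let $W$ be a Fatou component containing a point $x$ with $f^n(x)\to\infty$. Then $f^n\to\infty$ locally uniformly on $W$. Moreover, every subsequence of $u_n/u_n(x)$ has a further subsequence converging locally uniformly on $W$ to a positive harmonic function.*

*Proof.* Every limit function of the normal family $(f^n|_W)$ equals $\infty$ at $x$, and hence everywhere by Hurwitz's theorem. This proves the first claim. On each relatively compact subdomain of $W$ containing $x$, the functions $u_n/u_n(x)$ are therefore eventually positive and harmonic, with value $1$ at $x$. Harnack's inequality and a diagonal argument give the second claim. ∎

## 3. Following the orbits of $\varphi$

Assume (1). Put $\kappa=c+\log C$, and fix $\varepsilon>0$ with $\kappa+4\varepsilon<\log\lambda$.

Let $t>1$ be so large that $\varphi(t)\ge t\varphi(1)$. For $s>t$, convexity gives
$$\frac{\varphi(s)-\varphi(t)}{s-t}\ge\frac{\varphi(t)-\varphi(1)}{t-1}\ge\frac{\varphi(t)}{t}.$$
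Consequently,
$$\varphi(t)/t\ \text{ is eventually non-decreasing,}\qquad\varphi(t+\varepsilon)-\varphi(t)\to\infty.\tag{4}$$

For large $t$ we have
$$\min_{|z|=e^t}\log|f(z)|\le\varphi(t)\le\log M(e^{t+\kappa},f).\tag{5}$$
The left inequality holds because the mean of $\log^+|f|$ over $|z|=e^t$ is at most $T(e^t,f)$. For the right one, apply (1) with $r=e^{t+c}$ and then (4):
$$\log M(e^{t+\kappa},f)\ge\frac{t}{t+c}\,\varphi(t+c)\ge\varphi(t).$$

We work with the annuli of fixed modulus
$$B(t)=A\big(e^{t-2\varepsilon},\,e^{t+\kappa+2\varepsilon}\big)$$
and their closures $\overline B(t)$.

**Lemma 3.** *If $t$ is sufficiently large and $B(t)\subset F$, then $f(B(t))\supset\overline B(\varphi(t))$.*

*Proof.* Apply Lemma 1 to $g(z)=f(e^tz)$ on $\Omega=B(0)$, with $E$ the union of the circles $|z|=e^{-\varepsilon}$ and $|z|=e^{\kappa+\varepsilon}$. The constant $S$ does not depend on $t$. By (5), for large $t$ the set $f(B(t))$ contains every $w$ with
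$$\varphi(t-\varepsilon)\le\log|w|\le\varphi(t+\varepsilon)-S.$$
By (4), this range contains $[\varphi(t)-2\varepsilon,\ \varphi(t)+\kappa+2\varepsilon]$ for large $t$. ∎

Fix $t_*>0$ such that, on $[t_*,\infty)$, Lemma 3 applies and $\varphi(t)/t$ is non-decreasing and at least $2$.

A *$\varphi$-orbit* is a sequence $(t_n)_{n\ge k}$ with $t_k\ge t_*$ and $t_{n+1}=\varphi(t_n)$. Every $\varphi$-orbit increases to $\infty$. If two $\varphi$-orbits satisfy $s_k\le t_k$, then the monotonicity of $\varphi(t)/t$ gives, by induction,
$$1\le\frac{t_n}{s_n}\le\frac{t_{n+1}}{s_{n+1}}\qquad(n\ge k).\tag{6}$$

We call $z\in F$ *guided* if $u_n(z)=t_n+O(1)$ as $n\to\infty$ for some $\varphi$-orbit $(t_n)$. By (6),
$$\lim_{n\to\infty}\frac{u_n(z)}{u_n(z')}\ \text{ exists in }[0,\infty]\text{ whenever $z$ and $z'$ are guided.}\tag{7}$$

**Lemma 4.** *Let $X\subset F$, and let $(t_n)_{n\ge k}$ be a $\varphi$-orbit with $\overline B(t_k)\subset f^k(X)$. Then some point of $X$ is guided by $(t_n)$.*

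*Proof.* By Lemma 3 and induction, $\overline B(t_n)\subset F$ and $f(\overline B(t_n))\supset\overline B(t_{n+1})$ for all $n\ge k$. Hence the compact sets
$$\{\zeta\in\overline B(t_k):\ f^j(\zeta)\in\overline B(t_{k+j})\text{ for }0\le j\le N\}$$
are non-empty and decrease with $N$. Take $\zeta$ in their intersection, and $z\in X$ with $f^k(z)=\zeta$. Then $|u_n(z)-t_n|\le\kappa+2\varepsilon$ for all $n\ge k$. ∎

## 4. Proof of Theorem A

Take $R_0=e^{t_*}$. It suffices to treat neighbourhoods $V$ that are discs centred at $z_0$.

**Step 1: $U$ escapes and wanders.** Since $\kappa+4\varepsilon<\log\lambda$, the annulus $A(r,\lambda r)\subset f^m(U)$ contains $\overline B(s_m)$ and $\overline B(t_m)$ for some $t_*\le s_m<t_m$. Lemma 4 gives points $x,y\in U$ guided by the corresponding $\varphi$-orbits $(s_n)$ and $(t_n)$. By Lemma 2, $U$ is escaping.

Suppose that $U_k=U_{k+q}$ with $q\ge1$. This component contains both $f^k(x)$ and $f^{k+q}(x)$, so Lemma 2 shows that $u_{n+q}(x)/u_n(x)$ stays bounded as $n\to\infty$. But this ratio is asymptotic to $s_{n+q}/s_n\ge\varphi(s_n)/s_n$, which tends to $\infty$. This contradiction proves (i).

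**Step 2: covering along a subsequence.** Put $h_n=u_n/u_n(x)$. By Lemma 2, $h_n$ converges to a positive harmonic function $h$ on $U$ along some infinite set $\mathcal N$ of indices. By (6),
$$h(y)\ge t_m/s_m>1=h(x),$$
so $h$ is non-constant.

Let $V\subset U$ be any disc, with centre $z_0$. By the maximum and minimum principles, there are $a,b\in V$ and $\alpha\in(0,1)$ with
$$h(a)<(1-\alpha)h(z_0)<(1+\alpha)h(z_0)<h(b).$$
Let $S$ be the constant of Lemma 1 for $\Omega=V$ and $E=\{a,b\}$. Since $u_n(x)\to\infty$, for large $n\in\mathcal N$ we have
$$S\le u_n(a)\le(1-\alpha)u_n(z_0)<(1+\alpha)u_n(z_0)\le u_n(b)-S.$$
Lemma 1 with $g=f^n$ now gives (2) for all large $n\in\mathcal N$.

**Step 3: convergence.** For large $n$, we have $u_n(z_0)\ge t_*$, and the annulus in (2) contains $\overline B(u_n(z_0))$. By Step 2 and Lemma 4, $V$ contains a guided point. As $V$ was an arbitrary disc, guided points are dense in $U$.

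By (7), the full sequence $(h_n)$ has a limit at every guided point of $U$. Any two limit functions of $(h_n)$ therefore agree on a dense set, and so coincide. By Lemma 2, $h_n\to h$ locally uniformly. Hence $u_n/u_n(z_0)\to h/h(z_0)$, which proves (ii). Step 2 now applies with $\mathcal N=\mathbb N$, which proves (iii).

**Step 4: the annuli $A_n$.** By (iii), we can choose an index $k$ and new $\varphi$-orbits $(s_n)_{n\ge k}$ and $(t_n)_{n\ge k}$, with $s_k<t_k$, such that $B(t)\subset f^k(V)$ for all $t\in[s_k,t_k]$. For $n\ge k$ put
$$A_n=\bigcup_{s_n\le t\le t_n}B(t)=A(r_n,R_n),\qquad r_n=e^{s_n-2\varepsilon},\quad R_n=e^{t_n+\kappa+2\varepsilon}.$$
Then $r_n\to\infty$. Since $\varphi$ maps $[s_n,t_n]$ onto $[s_{n+1},t_{n+1}]$, Lemma 3 and induction give $A_n\subset f^n(V)\subset F$ and $A_{n+1}\subset f(A_n)$.

With $a,b$ as in Step 2, choose
$$1<\tau<\min\{t_k/s_k,\ h(b)/h(a)\}.$$
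By (6), $t_n\ge\tau s_n$, so $R_n\ge r_n^\tau$. Since $u_n(b)/u_n(a)\to h(b)/h(a)$, we also have $|f^n(b)|\ge|f^n(a)|^\tau$ for large $n$. This proves (iv). ∎

**Remark.** The radius $R_0$ must depend on $f$. For $\rho>2$, the entire function $f(z)=1+\rho e^{z-2\rho}$ has $|f(0)|>1$, so it satisfies (1) for all $r>1$. It maps the half-plane $\operatorname{Re}z<2\rho$ onto the punctured disc $0<|w-1|<\rho$, which lies in that half-plane. Thus it has an invariant Fatou component $U$ with $f(U)\supset A(1,\rho-1)$, and $\rho$ can be arbitrarily large.

## 5. Proof of Theorem B

For $|z|\le k!/2$, the $k$th term of the series in (3) has modulus at most $2^{1-k}$. So $f$ is meromorphic in $\mathbb C$. It fixes $0$ and has a pole at every $k!$, and in particular it is transcendental.

**An estimate.** We claim that
$$\left|\frac{f(z)}{(n+1)z}-1\right|\le2^{1-n}\qquad\text{for }\ 2\cdot n!\le|z|\le\tfrac12(n+1)!.\tag{8}$$
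For $k\le n$, the $k$th term equals $1+q/(1-q)$, where $q=(k!/z)^k$ and $|q|\le2^{-k(n-k+1)}\le2^{-n}$. For $k>n$, it equals $-q/(1-q)$, where $q=(z/k!)^k$ and $|q|\le2^{-k}$. In both cases $|q/(1-q)|\le2|q|$. Hence
$$|f(z)/z-(n+1)|\le2\,(n2^{-n}+2^{-n}),$$
which is (8).

**Annuli in the Fatou set.** For $n\ge20$ put $Q_n=A\big(4\cdot n!,\ \tfrac14(n+1)!\big)$. Then
$$2<\frac{|f^j(z)|}{(n+j)!}<\frac{n+1}2\qquad(z\in Q_n,\ j\ge0).\tag{9}$$
Indeed, for $j=0$ the quotient lies between $4$ and $(n+1)/4$. Whenever (9) holds for $j$, estimate (8) applies to $f^j(z)$ with $n+j$ in place of $n$. So passing to $j+1$ multiplies the quotient by a factor within $2^{1-n-j}$ of $1$. The product of the successive factors stays in $(\tfrac12,2)$, and (9) follows by induction.

By (9) and Lemma 2, $Q_n$ lies in an escaping Fatou component $W_n$. By (8), $f$ maps the point $5\cdot n!\in Q_n$ into $Q_{n+1}$. Hence $f(W_n)\subset W_{n+1}$.

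**Bounded ratios.** On $W_n$, the functions $f^j/(n+j)!$ omit $0$, because $0$ is fixed and $W_n$ escapes. They omit $1$, because $(n+j)!$ is a pole. By Montel's theorem they form a normal family. By (9) and Hurwitz's theorem, no limit function takes the value $0$ or $\infty$. Therefore
$$0<\inf_{j\ge0}\frac{|f^j(z)|}{(n+j)!}\le\sup_{j\ge0}\frac{|f^j(z)|}{(n+j)!}<\infty\qquad\text{for every }z\in W_n.\tag{10}$$
Thus $|f^j(a)|/|f^j(b)|$ is bounded above and below by positive constants for all $a,b\in W_n$. Also, no point can satisfy the bounds in (10) for two different values of $n$. So the $W_n$ are distinct, and each is wandering.

**The images contain the annuli.** The component $W_n$ contains $Q_n$ and is disjoint from the surrounding annulus $Q_{n+1}$, so it is bounded. Suppose that $z_i\in W_n$ and $f(z_i)\to w\in W_{n+1}$. A limit point $z$ of $(z_i)$ satisfies $f(z)=w$, and hence lies in $F\cap\overline{W_n}=W_n$. So the open set $f(W_n)$ is also closed in $W_{n+1}$, and therefore equals $W_{n+1}$.

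Take $U=W_{20}$. Then $f^n(U)\supset Q_{n+20}$. The inner radius of this annulus tends to $\infty$, and so does the ratio of its radii, which is $(n+21)/16$. ∎
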